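\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\A{\mathbf{A}}
\def\M{\mathbf{M}}
\def\T{\mathbf{T}}
\def\se{\subseteq}
\def\Ind{\mathrm{Ind}}

\begin{document}
\title{Monadic second order convergence of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kardo\v s, Kr\'al', Liebenau and Mach proved that a first order convergent sequence of matroids representable over a fixed finite field has a limit modeling if the lengths of its circuits are bounded. We extend this theorem to monadic second order logic, with set quantifiers ranging over all subsets of the limit matroid, and to all sequences with bounded branch-depth in the sense of DeVos, Kwon and Oum. The new hypothesis is exact: a class of matroids representable over a fixed finite field that is closed under deletion, or under contraction, has such limits if and only if its branch-depth is bounded. The limits respect duality and minors, and some of them must have an infinite circuit that is also a cocircuit. The existence theorem also holds for matroids that are not representable, under a finite state condition on their separations.
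\end{abstract}

\section{Introduction}

Ne\v set\v ril and Ossona de Mendez~\cite{NO} call a sequence of finite structures first order convergent if, for each first order formula, the probability that a random tuple satisfies it converges. A limit modeling of the sequence is a structure on a probability space in which these probabilities take their limit values. Kardo\v s, Kr\'al', Liebenau and Mach~\cite{KKLM} brought these notions to matroids, using for each $k$ a relation that says that $k$ elements are independent. Their main result concerns a parameter that they called branch-depth. We use its current name \emph{contraction$^*$-depth}~\cite{BKKPS}, and we reserve the term \emph{branch-depth} for the parameter of DeVos, Kwon and Oum~\cite{DKO}.

\begin{theorem}[\cite{KKLM}]\label{thm-old}
Let $\F$ be a finite field. A first order convergent sequence of $\F$-representable matroids has a limit modeling whenever its contraction$^*$-depth is bounded.
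\end{theorem}

The contraction$^*$-depth of a class is bounded exactly when the lengths of its circuits are bounded~\cite[Section 3]{KKLM}. The strongest general theorem on first order limits in the literature that we know of is due to Braunfeld, Ne\v set\v ril and Ossona de Mendez~\cite{BNO}, who constructed limit modelings for all monadically stable classes of structures.

Enlarging the class of matroids does not remove a limitation of the language: a first order formula only tests the independence of sets of bounded size. For instance, the circuits $U_{n-1,n}$ have the same first order limit as the free matroids $U_{n,n}$. An infinite free matroid is a limit modeling of the circuits, although it is disconnected and its dual is not a limit of their duals.

The usual logic for matroids is monadic second order logic~\cite{H}, which can quantify over sets of elements and test their independence. We call a sequence \emph{monadically convergent} if the satisfaction probabilities of all formulas of this logic converge. A \emph{monadic limit modeling} is a possibly infinite matroid $\M$, in the sense of Bruhn et al.~\cite{BDKPW}, on a probability space in which each formula defines a Borel set of the right measure. Set quantifiers range over \emph{all} subsets of $\M$; see Subsection~\ref{sub-conv} for the precise definitions. Such a limit has the following properties, each of which can fail for a first order limit.
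\begin{itemize}
\item The dual of $\M$ is a monadic limit modeling of the sequence of duals.
\item A finite matroid is a minor of $\M$ if and only if it is a minor of all but finitely many terms of the sequence.
\item The probability that two random elements of $\M$ lie in a common circuit is the limit of the corresponding probabilities in the sequence.
\end{itemize}

Our first result is the following.

\begin{theorem}\label{thm-main}
Let $\F$ be a finite field. Every monadically convergent sequence of $\F$-representable matroids with bounded branch-depth has a monadic limit modeling.
\end{theorem}

Bounded contraction$^*$-depth implies bounded branch-depth, but not conversely~\cite{DKO}, and every sequence has a monadically convergent subsequence. So Theorem~\ref{thm-main} contains Theorem~\ref{thm-old}, and it strengthens both the logic and the class. In Section~\ref{sect-non}, we show that the class cannot be enlarged further. We write $M(F_k)$ for the cycle matroid of the fan with $k$ spokes.

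\begin{theorem}\label{thm-char}
Let $\F$ be a finite field, and let $\cM$ be a class of finite $\F$-representable matroids that is closed under deletion or closed under contraction. The following statements are equivalent.
\begin{itemize}
\item[(i)] Every monadically convergent sequence from $\cM$ has a monadic limit modeling.
\item[(ii)] The class $\cM$ has bounded branch-depth.
\item[(iii)] For some $k$, no member of $\cM$ has a minor isomorphic to $M(F_k)$.
\end{itemize}
\end{theorem}

The equivalence of (ii) and (iii) is due to Gollin, Hendrey, Mayhew and Oum~\cite{GHMO}. Fans have bounded branch-width, so the extension of Theorem~\ref{thm-old} to bounded branch-width suggested in~\cite{KKLM} has no monadic analogue. We also show in Section~\ref{sect-non} that the hypothesis of Theorem~\ref{thm-old} is exactly the condition for the monadic limits of a deletion-closed class to be finitary.

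Representability cannot simply be omitted from Theorem~\ref{thm-main}, because of the rank three example in~\cite[Section 5]{KKLM}. It can, however, be replaced with a combinatorial condition. In Section~\ref{sect-depth}, we define the \emph{decomposition-depth} of a matroid, a depth version of the decomposition width of Kr\'al'~\cite{K}. We derive Theorem~\ref{thm-main} from the next theorem, which is proven in Section~\ref{sect-limit}.

\begin{theorem}\label{thm-general}
Every monadically convergent sequence of matroids with bounded decomposition-depth has a monadic limit modeling.
\end{theorem}

As in~\cite{KKLM}, we encode matroids in trees of bounded depth and take a limit of the trees. The first order theory of matroids alone does not control what the set quantifiers mean in the limit. Indeed, the independence of a set in a binary spike depends on a parity, so the limit has to assign parities to arbitrary infinite sets. We equip the limit tree with finitely additive residues, and we show that this gives every monadic formula its correct meaning. The matroid axioms then hold because they are monadic sentences.

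Two ingredients have predecessors that we would like to point out. Lemma~\ref{lem-sym} is a version for larger alphabets of a theorem of Szegedy~\cite{Sz} on Boolean functions. The use of types to evaluate monadic formulas in trees of bounded depth follows the composition method, as in~\cite{EGT,GH}. The closest earlier work on infinite structures is that of Sankaran~\cite{Sa}, who showed that a monadic sentence true in an infinite graph of bounded shrub-depth is true in a finite one; neither measures nor residues appear there.

\section{Notation}

We write $[n]$ for $\{1,\ldots,n\}$ and $\Z_m$ for the integers modulo $m$. All matroids have non-empty ground sets, and the terms of all sequences are finite.

\subsection{Finite matroids}\label{sub-fin}

Our terminology follows Oxley~\cite{O}. The connectivity function of a matroid $M$ with ground set $E$ is $\lambda(Z)=r(Z)+r(E\setminus Z)-r(E)$. The \emph{fundamental graph} $G(M,B)$ of a base $B$ is the bipartite graph on $E$ in which $b\in B$ is adjacent to $e\notin B$ if $B-b+e$ is a base. Contracting elements of $B$, or deleting elements outside $B$, removes the corresponding vertices from this graph. The fan $F_k$ is a $k$-vertex path together with a vertex joined to all its vertices by $k$ spokes. The spokes form a base of $M(F_k)$, whose fundamental graph is a path with $2k-1$ vertices.

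A \emph{$d$-tree} is a finite or infinite rooted tree in which no vertex has distance more than $d$ from the root and every vertex at distance less than $d$ has a child. The vertices at distance $d$ are the \emph{leaves}, and the others are \emph{inner}. A vertex at distance $d-h$ has \emph{height} $h$. Each vertex counts as its own ancestor, and $L(v)$ is the set of leaves that have $v$ as an ancestor. A \emph{cluster} is a set $\bigcup_{u\in K}L(u)$, where $K$ is a set of children of a single vertex.

A matroid with at least two elements has \emph{branch-depth} at most $d$ if its elements are the leaves of a tree $T$ of radius at most $d$ that has an internal vertex, such that for every internal vertex $v$, every union $Z$ of the sets of elements in components of $T-v$ satisfies $\lambda(Z)\le d$. One-element matroids have branch-depth zero. By rooting $T$ at a center and subdividing the edges at the leaves, we see that if $d\ge 1$, then the elements of a matroid with branch-depth at most $d$ are the leaves of a $d$-tree in which every cluster $Z$ satisfies $\lambda(Z)\le d$.

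\begin{theorem}[\cite{GHMO}]\label{thm-fan}
Let $\cM$ be a class of finite matroids with unbounded branch-depth. If its members are representable over a fixed finite field, or if they have bounded branch-width, then every $M(F_k)$ is a minor of a member of $\cM$.
\end{theorem}

\subsection{Infinite matroids}

Following~\cite{BDKPW}, a \emph{matroid} is a set system $(E,\I)$, with $E$ possibly infinite, that satisfies the following axioms.
\begin{itemize}
\item[(I1)] The empty set is in $\I$.
\item[(I2)] Subsets of members of $\I$ are in $\I$.
\item[(I3)] If $B$ is a maximal and $I$ a non-maximal member of $\I$, then $I+x\in\I$ for some $x\in B\setminus I$.
\item[(IM)] If $I\in\I$ and $I\se X\se E$, then some $I'\in\I$ is maximal subject to $I\se I'\se X$.
\end{itemize}
Bases, circuits, duals and fundamental graphs are defined as in the finite case. A matroid is \emph{finitary} if all its circuits are finite. It is \emph{wild} if some circuit and some cocircuit have an infinite intersection~\cite{BC}.

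\subsection{Monadic convergence}\label{sub-conv}

\emph{Monadic formulas} are built from the atomic formulas $x=y$, $x\in X$ and $\Ind(X)$ using Boolean connectives and quantifiers over elements and over sets. They can be evaluated in any set system $(E,\I)$: the set variables range over all subsets of $E$, and $\Ind(X)$ means that $X\in\I$. Unless stated otherwise, all free variables are element variables. Each of the four axioms above is a monadic sentence, and each first order formula in the language of~\cite{KKLM} translates to a monadic formula.

A \emph{monadic modeling} is a matroid $\M$ whose ground set is a standard Borel space with a Borel probability measure $\mu$, such that every monadic formula $\varphi(x_1,\ldots,x_k)$ defines a Borel set of $k$-tuples. The $\mu^k$-measure of this set is the \emph{Stone pairing} $\langle\varphi,\M\rangle$; for a sentence, it is the truth value $0$ or $1$. Finite matroids carry the uniform measure. A sequence $(M_n)_{n\in\N}$ is \emph{monadically convergent} if $\langle\varphi,M_n\rangle$ converges for every $\varphi$, and a monadic modeling $\M$ is its \emph{monadic limit modeling} if
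$$\langle\varphi,\M\rangle=\lim_{n\to\infty}\langle\varphi,M_n\rangle$$
for every $\varphi$. In particular, $\M$ satisfies exactly those sentences that hold in all but finitely many $M_n$. There are only countably many formulas, so every sequence has a monadically convergent subsequence. The three properties listed in the Introduction hold because independence in the dual, containment of a fixed finite minor, and lying in a common circuit are all expressed by monadic formulas.

First order convergence and limit modelings of relational structures are defined in the same way, using first order formulas. By~\cite[Theorem 3]{BNO}, every first order convergent sequence from a monadically stable class with a countable signature has a limit modeling. Trees of bounded depth are monadically stable (see~\cite{AA}), so we obtain the following special case, which extends the result of~\cite{NO} for finitely many colors.

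\begin{theorem}[\cite{BNO}]\label{thm-trees}
Fix $d$ and a signature consisting of the parent relation and countably many unary relations. Every first order convergent sequence of finite $d$-trees in this signature has a limit modeling.
\end{theorem}

\section{Decomposition-depth}\label{sect-depth}

The goal of this section is to describe all matroids with a given decomposition-depth by colored trees and a single rule for testing independence.

\subsection{Definition and basic properties}

We use the equivalence relation of Funk, Mayhew and Newman~\cite{FMN}. Let $M$ be a finite matroid on $E$ and let $Z\se E$. For $X,X'\se Z$, we write $X\sim_Z X'$ if, for every $Y\se E\setminus Z$, the set $X\cup Y$ is independent if and only if $X'\cup Y$ is. The \emph{index} of $Z$ is the number of classes of $\sim_Z$. The definition immediately gives that
\begin{equation}\label{eq-cong}
X\sim_Z X',\ \ Z\se Z',\ \ Y\se Z'\setminus Z\quad\Longrightarrow\quad X\cup Y\sim_{Z'}X'\cup Y.
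\end{equation}

\begin{definition}
The \emph{decomposition-depth} of a finite matroid $M$ is the least positive integer $d$ such that the elements of $M$ are the leaves of a $d$-tree in which every cluster has index at most $d$.
\end{definition}

Such a tree also exists for every larger $d$, since subdividing the edges at the leaves creates no new clusters. A class of matroids is \emph{strongly pigeonhole} if the index of each set $Z$ in each of its members is bounded by a function of $\lambda(Z)$. The second part of the next proposition is known~\cite{H,FMN}; we include its short proof.

\begin{proposition}\label{prop-pigeon}
A strongly pigeonhole class with bounded branch-depth has bounded decomposition-depth. The matroids representable over a fixed finite field form a strongly pigeonhole class.
\end{proposition}

\begin{proof}
The first statement follows from the description of branch-depth by $d$-trees in Subsection~\ref{sub-fin}. For the second, represent $M$ by vectors over the field with $q$ elements. The intersection $W$ of the spans of $Z$ and $E\setminus Z$ has dimension $\lambda(Z)$. If $X\se Z$ and $Y\se E\setminus Z$ are independent, then $X\cup Y$ is independent if and only if their spans intersect trivially, and this intersection lies in $W$. So the class of an independent set $X$ is determined by the intersection of its span with $W$. All dependent subsets of $Z$ are equivalent. Hence, the index of $Z$ is at most $q^{\lambda(Z)^2}+1$.
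\end{proof}

Fundamental transversal matroids are also strongly pigeonhole~\cite{FMN}. They include all the lines $U_{2,n}$, so no finite field represents all of them.

\subsection{A technical lemma}

Let $J$ be a finite set of positions and let $f:[s]^J\to[s]$. We refer to the arguments of $f$ as words. For $K\se J$, two words in $[s]^K$ are \emph{equivalent} if $f$ takes the same value on them whenever both are extended to $J\setminus K$ in the same way. The function $f$ is \emph{$s$-simple} if there are at most $s$ equivalence classes for every $K\se J$.

\begin{lemma}\label{lem-sym}
For every $s$, there exists $t$ with the following property. If $f:[s]^J\to[s]$ is $s$-simple, then there is a map $g:J\to[t]$ such that $f(x)$ depends only on the values $\min(n_{i,a},s)$ and $n_{i,a}\bmod s!$ for $i\in[t]$ and $a\in[s]$, where
$$n_{i,a}=\big|\{j\in J: g(j)=i\text{ and }x_j=a\}\big|.$$
\end{lemma}

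\begin{proof}
Call two positions \emph{twins} if exchanging the letters at these positions never changes the value of $f$. This is an equivalence relation. We first bound the number of its classes in terms of $s$.

Let $H$ be a linearly ordered set of positions, no two of which are twins. Each $(s+1)$-element subset of $H$, read in increasing order, induces an equivalence relation on $[s]^{s+1}$. If $H$ is large enough, then Ramsey's theorem allows us to shrink $H$ to exactly $2s(3s+2)+2$ positions so that all these subsets induce the same relation $\approx$. This relation has at most $s$ classes, and it has the following property.
\begin{itemize}
\item[($*$)] If $w\approx w'$ and a word reads $w$ on some $s+1$ positions of $H$, then replacing $w$ with $w'$ on these positions does not change the value of $f$.
\end{itemize}
Let $i<j$ be the two middle positions of $H$. Take any $x\in[s]^J$, and let $x'$ be obtained by exchanging $x_i$ and $x_j$. We show that $f(x)=f(x')$, which contradicts the choice of $H$. All positions mentioned in the next two paragraphs are in $H$.

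Some letter $c$ occupies at least $3s+2$ positions before $i$, and some letter $e$ occupies at least $3s+2$ positions after $j$. Suppose that $c\ne e$. By the pigeonhole principle, $c^pe^{s+1-p}\approx c^{p'}e^{s+1-p'}$ for some $0\le p<p'\le s+1$. As long as $e$ occupies more than $s$ positions after $j$, we apply ($*$) to $p$ copies of $c$ before $i$ and $s+1-p$ copies of $e$ after $j$. This turns some copies of $e$ into $c$. We make the same changes in $x$ and $x'$, and neither $f(x)$ nor $f(x')$ is affected. So we may assume, whether or not $c=e$, that $c$ occupies at least $2s+2$ positions after $j$.

For each letter $a$, there are $0\le p<p'\le s$ with $c^pac^{s-p}\approx c^{p'}ac^{s-p'}$. By ($*$), any letter can therefore be exchanged with a later copy of $c$, provided that at least $s$ copies of $c$ lie before, at least $s$ lie between, and at least $s$ lie after the two positions involved. Let $h$ and $h'$ be the $(s+1)$-st and the $(s+2)$-nd position after $j$ that is occupied by $c$. In $x$, exchange the letters at $i$ and $h$, and then those at $j$ and $h'$. In $x'$, exchange the letters at $j$ and $h$, and then those at $i$ and $h'$. All four exchanges are allowed, and the two resulting words are equal. Hence, $f(x)=f(x')$.

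We conclude that the number of twin classes is at most some $t$ depending only on $s$, and we let $g$ number these classes. Fix a class $P$ and the letters outside $P$. Since $f$ is invariant under all permutations of $P$, its value depends only on the numbers $n_a$ of occurrences of the letters $a$ in $P$. Suppose that $a\ne b$ and $n_a,n_b\ge s$. Two of the words $a^pb^{s-p}$, $0\le p\le s$, are equivalent on a fixed set of $s$ positions of $P$. So there is $\ell\in[s]$, depending only on $P$, $a$ and $b$, such that replacing $(n_a,n_b)$ with $(n_a+\ell,n_b-\ell)$ does not change $f$. By iterating, we may replace $(n_a,n_b)$ with $(n_a+s!,n_b-s!)$ whenever $n_a\ge s$ and $n_b\ge s+s!$.

Finally, let $(n_a)$ and $(n'_a)$ be two different vectors with sum $|P|$ such that $\min(n_a,s)=\min(n'_a,s)$ and $n_a\equiv n'_a\pmod{s!}$ for all $a$. Choose $a$ and $b$ with $n_a<n'_a$ and $n_b>n'_b$. Then $n_a\ge s$ and $n_b\ge n'_b+s!\ge s+s!$. The replacement above keeps all these conditions on the two vectors and brings them closer. Repeating it shows that they give the same value of $f$. The lemma follows by treating the twin classes one at a time.
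\end{proof}

\subsection{Encoding matroids in trees}\label{sub-enc}

From now until the end of Section~\ref{sect-limit}, we fix $d\ge 2$ and set $m=d!$. A \emph{count} on a set $S$ is a map $\rho:2^S\to\Z_m$ such that $\rho(\{u\})=1$ for all $u\in S$ and $\rho(A\cup A')=\rho(A)+\rho(A')$ for all disjoint $A,A'\se S$. Note that $\rho(A)=|A|\bmod m$ if $A$ is finite. For $r\ge 1$, the \emph{$r$-size} of $A\se S$ is the pair $(\min(|A|,r),\rho(A))$. A \emph{counted tree} is a $d$-tree whose vertices are colored from a finite set, together with a count $\rho_v$ on the set of children of each inner vertex $v$. The counts of a finite tree are unique.

Let $t$ be given by Lemma~\ref{lem-sym} for $s=d$. A \emph{table} is a function that assigns a number in $[d]$ to each family of $d$-sizes indexed by $[t]\times[d]$. Let $\Gamma$ be the finite set of all quadruples consisting of a \emph{tag} from $[t]$, a table, and two numbers $a^-,a^+\in[d]$.

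Let $T$ be a counted tree colored from $\Gamma$, and let $X$ be a set of its leaves. We assign a \emph{state} in $[d]$ to every vertex, by induction on the height.
\begin{itemize}
\item The state of a leaf is its number $a^+$ if it belongs to $X$, and its number $a^-$ otherwise.
\item The state of an inner vertex $v$ is the value of its table on the family whose $(i,a)$-entry is the $d$-size of the set of children of $v$ with tag $i$ and state $a$.
\end{itemize}
Let $S(T)$ be the set system on the leaves of $T$ formed by the sets $X$ for which the root has state $1$. This definition makes sense for infinite counted trees too.

\begin{lemma}\label{lem-enc}
Every finite matroid $M$ with decomposition-depth at most $d$ equals $S(T)$ for some finite counted tree $T$ colored from $\Gamma$.
\end{lemma}

\begin{proof}
Let $T$ be a $d$-tree on the elements of $M$ in which all clusters have index at most $d$. For each vertex $v$, choose sets $X_{v,1},\ldots,X_{v,d}\se L(v)$ that represent all classes of $\sim_{L(v)}$, with repetitions allowed. For the root, choose the first of them to be empty. Given a set $X$ of elements, let $a_v(X)$ be the least $a$ such that $X\cap L(v)\sim_{L(v)}X_{v,a}$. If $v$ is the root, then $a_v(X)=1$ if and only if $X$ is independent. So it is enough to color $T$ in such a way that the state of every vertex $v$ is $a_v(X)$.

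For a leaf $v$, set $a^-=a_v(\emptyset)$ and $a^+=a_v(\{v\})$. For an inner vertex $v$ with the set of children $J$, define $f_v:[d]^J\to[d]$ by
$$f_v(x)=a_v\Big(\bigcup_{u\in J}X_{u,x_u}\Big).$$
Applying (\ref{eq-cong}) to one child at a time, we get $a_v(X)=f_v\big((a_u(X))_{u\in J}\big)$ for every $X$. Next, let $K\se J$ and let $Z$ be the corresponding cluster. By (\ref{eq-cong}), the equivalence class of a word $x\in[d]^K$ is determined by the $\sim_Z$-class of $\bigcup_{u\in K}X_{u,x_u}$. Hence, $f_v$ is $d$-simple. Lemma~\ref{lem-sym} now provides tags for the children of $v$ and a table for $v$ that computes $f_v$. The remaining parts of the colors are arbitrary.
\end{proof}

\section{Limits of matroids with bounded depth}\label{sect-limit}

In this section, we prove Theorems~\ref{thm-general} and~\ref{thm-main}. We first show that monadic formulas about $S(T)$ reduce to first order formulas about $T$, by a reduction that is valid for all counted trees, finite or infinite.

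\subsection{Types}

Let $r\ge 1$. The \emph{$r$-type} of a vertex of a counted tree consists of its height, its color and, if the vertex is inner, the $r$-size of the set of its children of $r$-type $\tau$ for each $\tau$. For a fixed set of colors, there are finitely many $r$-types.

The $r$-size of a finite disjoint union is determined by the $r$-sizes of its parts. By induction on the height, this gives the following for $r\le R$. The $R$-type of a vertex determines its $r$-type, which it is said to \emph{refine}. It also determines the $R$-size of the set of children of any given $r$-type.

If $X_1,\ldots,X_k$ are sets of leaves, then $(T,X_1,\ldots,X_k)$ is the counted tree obtained by adding to the color of each leaf the list of those $X_i$ that contain it.

\begin{lemma}\label{lem-split}
Let $R\ge p(r+m)$, and let $A$ and $A'$ be sets with counts that have the same $R$-size. For every partition of $A$ into possibly empty sets $A_1,\ldots,A_p$, there is a partition of $A'$ into sets $A'_1,\ldots,A'_p$ such that $A_i$ and $A'_i$ have the same $r$-size for all $i$.
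\end{lemma}

\begin{proof}
If $|A|<R$, then $|A'|=|A|$ and we copy the partition. Otherwise, we may assume that $|A_p|\ge r$. Every $r$-size is attained by a finite set with fewer than $r+m$ elements. So we can choose disjoint sets $A'_1,\ldots,A'_{p-1}\se A'$ with fewer than $r+m$ elements each and with the required $r$-sizes. The rest $A'_p$ of $A'$ has at least $r$ elements, and its count equals that of $A_p$ by additivity.
\end{proof}

\begin{lemma}\label{lem-ext}
For every finite set of colors and all $h$ and $r$, there exists $R$ with the following property. Let $v$ and $v'$ be vertices of height $h$ in counted trees $T$ and $T'$ that have the same $R$-type. Then for every $X\se L(v)$, there is $X'\se L(v')$ such that the $r$-type of $v$ in $(T,X)$ equals the $r$-type of $v'$ in $(T',X')$.
\end{lemma}

\begin{proof}
We use induction on $h$. The case $h=0$ is clear. Let $R_0$ work for $h-1$, let $p$ be the number of $r$-types occurring in trees of the form $(T,X)$, and set $R=\max\{R_0,p(r+m)\}$.

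For an $R_0$-type $\tau$, let $A_\tau$ and $A'_\tau$ be the sets of children of $v$ and $v'$ of this type. They have the same $R$-size. Partition $A_\tau$ into sets $A_{\tau,\sigma}$ according to the $r$-type $\sigma$ in $(T,X)$, and let $A'_{\tau,\sigma}$ be the parts of $A'_\tau$ given by Lemma~\ref{lem-split}. If $u'\in A'_{\tau,\sigma}$, then $A_{\tau,\sigma}$ is non-empty. By the induction hypothesis, applied to one of its members and to $u'$, there is a subset of $L(u')$ that gives $u'$ the $r$-type $\sigma$. Choose one such subset for each child $u'$ of $v'$, and let $X'$ be their union. For each $\sigma$, the sets $\bigcup_\tau A_{\tau,\sigma}$ and $\bigcup_\tau A'_{\tau,\sigma}$ have the same $r$-size, as required.
\end{proof}

In the next lemma, we treat elements as one-element sets. Thus all variables are set variables, and the atomic formulas are $X\se Y$, $|X|=1$ and $\Ind(X)$.

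\begin{lemma}\label{lem-type}
For every monadic formula $\psi(X_1,\ldots,X_k)$, there exists $r$ such that, for all counted trees $T$ colored from $\Gamma$, the truth of $\psi(X_1,\ldots,X_k)$ in $S(T)$ depends only on the $r$-type of the root of $(T,X_1,\ldots,X_k)$.
\end{lemma}

\begin{proof}
By induction on the height, the $d$-type of a vertex $v$ in $(T,X_1,\ldots,X_k)$ determines whether $X_i\cap L(v)\se X_j$, the number $\min(|X_i\cap L(v)|,2)$, and the state of $v$ for $X_i$. For the last of these, note that the children with a given tag and state are those whose $d$-type belongs to a certain finite set. So $r=d$ works for atomic formulas. For Boolean combinations, we take the largest of the numbers involved.

Suppose that $r$ works for $\psi(X_1,\ldots,X_k,X)$. Let $R$ be given by Lemma~\ref{lem-ext} for $h=d$ and for the colors of the trees $(T,X_1,\ldots,X_k)$. If two such trees have roots of the same $R$-type, then a witness $X$ for $\psi$ in one of them yields a witness $X'$ in the other. Hence, $R$ works for $\exists X\,\psi$.
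\end{proof}

For a counted tree $T$ colored from $\Gamma$, let $T^+$ be the relational structure on the vertices of $T$ that has the parent relation and, for every $r$ and every $r$-type $\tau$, a unary relation $P_{r,\tau}$ consisting of the vertices of $r$-type $\tau$. Its signature is countable.

\begin{lemma}\label{lem-fo}
For every monadic formula $\varphi(x_1,\ldots,x_k)$, there is a first order formula $\varphi^+(x_1,\ldots,x_k)$ such that, for all counted trees $T$ colored from $\Gamma$, the formula $\varphi$ in $S(T)$ and the formula $\varphi^+$ in $T^+$ define the same set of $k$-tuples.
\end{lemma}

\begin{proof}
Let $r$ be given by Lemma~\ref{lem-type} for $\varphi$. The \emph{pattern} of a tuple $(x_1,\ldots,x_k)$ of leaves records the $(r+k)$-types of the root and of all ancestors of each $x_i$, and the height of the lowest common ancestor of each pair $x_i,x_j$. There are finitely many patterns, and each is described by a first order formula in $T^+$. It therefore suffices to show that the pattern determines the $r$-type of the root in $T'=(T,\{x_1\},\ldots,\{x_k\})$. This is clear if $k=0$.

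We show by induction on the height that the pattern determines the $r$-type in $T'$ of each ancestor $v$ of each $x_i$. This is immediate for leaves. If $v$ is inner, call a child of $v$ special if it is an ancestor of some $x_j$. There are at most $k$ special children. Their number, their $r$-types in $T$ and, by induction, their $r$-types in $T'$ are determined by the pattern. The $r$-type in $T'$ of any other child is determined by its $r$-type in $T$. Finally, the set of non-special children of a given $r$-type in $T$ is obtained from a set of known $(r+k)$-size by removing a known number of at most $k$ elements. So its $r$-size is determined too.
\end{proof}

\subsection{Constructing the limit}

The next lemma supplies the counts that are missing in a first order limit of trees.

\begin{lemma}\label{lem-count}
Let $\A$ be a structure that satisfies every first order sentence that holds in $T^+$ for all finite counted trees $T$ colored from $\Gamma$. Then $\A=\T^+$ for some counted tree $\T$ colored from $\Gamma$.
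\end{lemma}

\begin{proof}
Each of the following properties of $\A$ is expressed by a set of first order sentences that hold in all finite $T^+$. The parent relation makes $\A$ a $d$-tree. For each $r$, each vertex belongs to exactly one relation $P_{r,\tau}$; we call $\tau$ its \emph{$r$-label}. All labels of a vertex specify its true height and the same color, which we assign to it. If $r\le R$, then the $R$-label of a vertex refines its $r$-label.

Fix an inner vertex $v$. Let $S$ be the set of its children, and let $S_{r,\tau}$ be the set of those with $r$-label $\tau$. The $r$-label of $v$ prescribes an $r$-size $(n_{r,\tau},z_{r,\tau})$ for each $\tau$. The following statements are again expressed by sets of sentences that hold in all finite $T^+$; for (b), we use one sentence for each possible cardinality.
\begin{itemize}
\item[(a)] We have $\min(|S_{r,\tau}|,r)=n_{r,\tau}$.
\item[(b)] If $S_{r,\tau}$ is finite, then $|S_{r,\tau}|\equiv z_{r,\tau}\pmod m$.
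\item[(c)] If $r\le R$, then $S_{r,\tau}$ is the disjoint union of the sets $S_{R,\tau'}$ with $\tau'$ refining $\tau$, and $z_{r,\tau}$ is the sum of the corresponding residues $z_{R,\tau'}$.
\end{itemize}

We claim that there is a count $\rho_v$ on $S$ with $\rho_v(S_{r,\tau})=z_{r,\tau}$ for all $r$ and $\tau$. These equations, the equations $\rho_v(\{u\})=1$, and the additivity equations all define closed subsets of the compact space of all maps $2^S\to\Z_m$. So it suffices to satisfy finitely many of them at a time. These involve only numbers $r\le R$, for some $R$, and singletons from a finite set $U\se S$. Choose a finite set $F$ with $U\se F\se S$ such that
$$|F\cap S_{R,\tau'}|\equiv z_{R,\tau'}\pmod m$$
for each of the finitely many $R$-types $\tau'$. This is possible: if $S_{R,\tau'}$ is finite, we include all of it and use (b), and otherwise we include a suitable number of its elements. By (c), the additive map $A\mapsto|A\cap F|\bmod m$ satisfies all the selected equations. This proves the claim.

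Choose such a count for every inner vertex, and let $\T$ be the resulting counted tree. By (a), the choice of the counts, and induction on the height, the $r$-type of every vertex of $\T$ is its $r$-label. Hence, $\A=\T^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Let $(M_n)_{n\in\N}$ be a monadically convergent sequence of matroids with decomposition-depth at most $d$. By Lemma~\ref{lem-enc}, $M_n=S(T_n)$ for finite counted trees $T_n$ colored from $\Gamma$. Passing to a subsequence does not change the limits of the Stone pairings of $M_n$, so we may assume that $(T_n^+)_{n\in\N}$ is first order convergent. Let $\A$ be its limit modeling from Theorem~\ref{thm-trees}, and let $\nu$ be the measure of $\A$. By Lemma~\ref{lem-count}, $\A=\T^+$ for a counted tree $\T$. We set $\M=S(\T)$.

The ground set $L$ of $\M$ is the set of leaves of $\T$. It is definable in $\A$, and so it is a standard Borel space. If $\alpha_n$ is the proportion of leaves among the vertices of $T_n$, then $\alpha_n\ge 1/(d+1)$, and hence $\nu(L)=\lim\alpha_n>0$. We equip $\M$ with the restriction of $\nu/\nu(L)$ to $L$.

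Let $\varphi$ be a monadic formula with $k$ free variables. By Lemma~\ref{lem-fo}, the set that $\varphi$ defines in $\M$ is the set that $\varphi^+$ defines in $\A$. It is therefore Borel. Applying Lemma~\ref{lem-fo} also to the trees $T_n$, we obtain
$$\langle\varphi,\M\rangle=\frac{\langle\varphi^+,\A\rangle}{\nu(L)^k}=\lim_{n\to\infty}\frac{\langle\varphi^+,T_n^+\rangle}{\alpha_n^k}=\lim_{n\to\infty}\langle\varphi,M_n\rangle.$$
In particular, $\M$ satisfies every monadic sentence that holds in all $M_n$. These include (I1), (I2), (I3) and (IM). Since the set quantifiers range over all subsets of $L$, the set system $\M$ is a matroid.
\end{proof}

Theorem~\ref{thm-main} follows from Theorem~\ref{thm-general} and Proposition~\ref{prop-pigeon}.

\section{Non-existence of monadic limit modelings}\label{sect-non}

We now prove that the depth assumption in Theorem~\ref{thm-main} is necessary, and that the limits cannot be taken from the more familiar classes of infinite matroids.

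\subsection{Fans}

The obstruction is that monadic formulas can recognize finite paths. The next theorem requires no representability, and its proof does not use the measure.

\begin{theorem}\label{thm-non}
Let $\cM$ be a class of finite matroids that is closed under deletion or closed under contraction. If every $M(F_k)$ is a minor of a member of $\cM$, then some monadically convergent sequence from $\cM$ has no monadic limit modeling.
\end{theorem}

\begin{proof}
A graph, finite or not, is a finite path with at least two vertices if and only if it is connected, has maximum degree at most two, and has exactly two vertices of degree one. A graph is connected if and only if an edge crosses every partition of its vertices into two non-empty sets. So there is a monadic formula $\pi(B,Z)$ that holds in a matroid $M$ exactly when $B$ is a base and $G(M,B)-Z$ is a finite path with at least two vertices.

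For each $k\ge 2$, choose $N_k\in\cM$, an independent set $C_k$ and a disjoint coindependent set $D_k$ such that $N_k/C_k\setminus D_k=M(F_k)$; every minor has this form~\cite[Lemma 3.3.2]{O}.

Suppose first that $\cM$ is closed under deletion, and set $M_k=N_k\setminus D_k$. The spokes together with $C_k$ form a base of $M_k$, whose complement has $k-1$ elements. This base and the set $C_k$ show that $M_k$ satisfies the sentence
$$\exists B\,\exists Z\ \big(Z\se B\wedge\pi(B,Z)\big).$$
Assume that $\M$ is a monadic limit modeling of a monadically convergent subsequence of $(M_k)$. Then $\M$ satisfies the same sentence, with some witnesses $B$ and $Z$. Only finitely many elements lie outside $Z$, and so the complement of $B$ has a finite size $c$. The sentence saying that the complement of some base has exactly $c$ elements is then true in $\M$. However, it is false in $M_k$ for all $k>c+1$, a contradiction.

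If $\cM$ is closed under contraction, set $M_k=N_k/C_k$. This matroid has rank $k$, and the spokes and the set $D_k$ show that it satisfies
$$\exists B\,\exists Z\ \big(Z\cap B=\emptyset\wedge\pi(B,Z)\big).$$
A monadic limit modeling of a subsequence would thus have a finite base, of size $c$ say. This is impossible, since $M_k$ has no base of size $c$ for $k>c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}]
Theorem~\ref{thm-non} shows that (i) implies (iii). Theorem~\ref{thm-fan} shows that (iii) implies (ii). Finally, (ii) implies (i) by Theorem~\ref{thm-main}.
\end{proof}

The same argument, with Proposition~\ref{prop-pigeon} and Theorem~\ref{thm-general} in place of Theorem~\ref{thm-main}, gives a version without representability.

\begin{corollary}\label{cor-pigeon}
The statements (i), (ii) and (iii) of Theorem~\ref{thm-char} are also equivalent for every strongly pigeonhole class with bounded branch-width that is closed under deletion or closed under contraction.
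\end{corollary}

\subsection{Circuits and spikes}

The limits constructed in~\cite{KKLM} are finitary. In the monadic setting, this property characterizes the hypothesis of Theorem~\ref{thm-old}.

\begin{corollary}
Let $\cM$ be a deletion-closed class of finite matroids representable over a fixed finite field. Every monadically convergent sequence from $\cM$ has a finitary monadic limit modeling if and only if $\cM$ has bounded contraction$^*$-depth.
\end{corollary}

\begin{proof}
If the contraction$^*$-depth is bounded, then the limits exist by Theorem~\ref{thm-main}. Moreover, for some $\ell$, all members of $\cM$ satisfy the sentence saying that every dependent set has a dependent subset with at most $\ell$ elements. So the limits are finitary. Otherwise, $\cM$ contains $U_{n-1,n}$ for infinitely many $n$. The ground set of any monadic limit modeling of such matroids with increasing $n$ is infinite, and it is a circuit.
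\end{proof}

Even binary matroids can force a wild limit.

\begin{proposition}\label{prop-wild}
There is a monadically convergent sequence of binary matroids with branch-depth at most two, every monadic limit modeling of which has an infinite circuit that is also a cocircuit.
\end{proposition}

\begin{proof}
For even $n\ge 6$, let $Z_n$ be the binary spike formed by the unit vectors $x_1,\ldots,x_n$ of $\F_2^n$ and the vectors $y_i=x_i+(1,\ldots,1)$. The pairs $\{x_i,y_i\}$ are its \emph{legs}. A union of $j$ legs has rank $j+1$ if $0<j<n$, so its connectivity is two. The tree that joins a root to the legs and each leg to its two elements shows that the branch-depth of $Z_n$ is at most two.

A \emph{transversal} contains exactly one element from each leg, and it is \emph{odd} if it contains an odd number of the elements $y_i$. The subsets of $Z_n$ with zero sum are the unions of an even number of legs and the odd transversals. So the circuits are the unions of two legs and the odd transversals. An odd transversal has rank $n-1$, and adding an element to it creates no new circuit; hence, it is a hyperplane. Since $n$ is even, its complement is an odd transversal too. The ground set of $Z_n$ can thus be partitioned into two sets, each of which is both a circuit and a cocircuit. This is a monadic sentence, so it holds in any monadic limit modeling of a subsequence. The limit is infinite, and therefore one of the two sets is infinite.
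\end{proof}

This example also explains the non-constructive step in Lemma~\ref{lem-count}. The legs of $Z_n$ are definable as the two-element intersections of four-element circuits. So in the limit, the legs still partition the ground set, and changing a transversal in one leg always changes whether it is independent. Varying a transversal on a countably infinite set of legs gives a subset of $\{0,1\}^{\N}$ that is mapped to its complement by flipping any one coordinate. Such a set is not Lebesgue measurable, since it would have density $1/2$ in every cylinder. Thus the family of independent sets of the limit is necessarily non-measurable in this sense, although every definable relation on the elements is Borel.

\section{Concluding remarks}

Theorem~\ref{thm-char} settles the existence of monadic limit modelings for deletion-closed and contraction-closed classes over a finite field. For arbitrary classes of this kind, we have a sufficient condition (Theorem~\ref{thm-general}) and a necessary condition (Theorem~\ref{thm-non}), but we have not obtained a characterization.

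The uniform matroids $U_{n,2n}$ are a natural first case between the two conditions. They have unbounded decomposition-depth but no large fan minors. Monadic formulas can compare cardinalities in them, so residues no longer suffice to describe a limit. Any monadic limit modeling of these matroids would be an infinite uniform matroid with no finite circuits or cocircuits. Matroids of this kind were first constructed by Bowler and Geschke~\cite{BG} under additional set-theoretic assumptions. It would be interesting to know whether a minor-closed class of arbitrary matroids has monadic limit modelings exactly when no monadic formula with set parameters defines arbitrarily long linear orders on elements of its members.

\begin{thebibliography}{99}
\bibitem{AA} H. Adler and I. Adler, Interpreting nowhere dense graph classes as a classical notion of model theory, European J. Combin. 36 (2014), 322--330.
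\bibitem{BC} N. Bowler and J. Carmesin, Matroids with an infinite circuit-cocircuit intersection, J. Combin. Theory Ser. B 107 (2014), 78--91.
\bibitem{BG} N. Bowler and S. Geschke, Self-dual uniform matroids on infinite sets, Proc. Amer. Math. Soc. 144 (2016), 459--471.
\bibitem{BNO} S. Braunfeld, J. Ne\v set\v ril and P. Ossona de Mendez, Modeling FO-limits for monadically stable sequences, arXiv:2508.08960.
\bibitem{BKKPS} M. Bria\'nski, M. Kouteck\'y, D. Kr\'al', K. Pek\'arkov\'a and F. Schr\"oder, Characterization of matrices with bounded Graver bases and depth parameters and applications to integer programming, Math. Program. 208 (2024).
\bibitem{BDKPW} H. Bruhn, R. Diestel, M. Kriesell, R. Pendavingh and P. Wollan, Axioms for infinite matroids, Adv. Math. 239 (2013), 18--46.
\bibitem{DKO} M. DeVos, O. Kwon and S. Oum, Branch-depth: generalizing tree-depth of graphs, European J. Combin. 90 (2020), 103186.
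\bibitem{EGT} M. Elberfeld, M. Grohe and T. Tantau, Where first-order and monadic second-order logic coincide, ACM Trans. Comput. Log. 17 (2016).
\bibitem{FMN} D. Funk, D. Mayhew and M. Newman, Tree automata and pigeonhole classes of matroids: I and II, arXiv:1910.04360 and arXiv:1910.04361.
\bibitem{GH} J. Gajarsk\'y and P. Hlin\v en\'y, Kernelizing MSO properties of trees of fixed height, and some consequences, Log. Methods Comput. Sci. 11 (2015).
\bibitem{GHMO} J. P. Gollin, K. Hendrey, D. Mayhew and S. Oum, Obstructions for bounded branch-depth in matroids, Adv. Comb. 2021:4.
\bibitem{H} P. Hlin\v en\'y, Branch-width, parse trees, and monadic second-order logic for matroids, J. Combin. Theory Ser. B 96 (2006), 325--351.
\bibitem{KKLM} F. Kardo\v s, D. Kr\'al', A. Liebenau and L. Mach, First order convergence of matroids, European J. Combin. 59 (2017), 150--168.
\bibitem{K} D. Kr\'al', Decomposition width of matroids, Discrete Appl. Math. 160 (2012), 913--923.
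\bibitem{NO} J. Ne\v set\v ril and P. Ossona de Mendez, A unified approach to structural limits and limits of graphs with bounded tree-depth, Mem. Amer. Math. Soc. 263 (2020).
\bibitem{O} J. Oxley, Matroid Theory, second edition, Oxford University Press, 2011.
\bibitem{Sa} A. Sankaran, Pseudo-finiteness of arbitrary graphs of bounded shrub-depth, arXiv:2202.06308.
\bibitem{Sz} M. Szegedy, Functions with bounded symmetric communication complexity, programs over commutative monoids, and ACC, J. Comput. System Sci. 47 (1993), 405--423.
\end{thebibliography}

\end{document}
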